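\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\tr}{tr}
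\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Quantization commutes with fusion]
{Quantization commutes with fusion:\\ a proof on the maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Carey and Wang that $Spin^c$ quantization takes the fusion product of pre-quantized quasi-Hamiltonian $G$-spaces to the product in the Verlinde ring. The new ingredient is an explicit spinor bundle, obtained by fusing each tangent space with a tangent space of the inverse conjugacy class. Its compatibility with fusion is linear algebra, and its weights make the inequality needed for localization hold term by term. No regularity of the moment maps is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

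In \cite{CW}, Carey and Wang attach an element $\chi_{k,G}(M)$ of the Verlinde ring $(R_k(LG),\ast)$ to each compact quasi-Hamiltonian $G$-manifold $M$ pre-quantized at level $k$. Its coefficients are the indices of the reduced spaces of $M$. They regard $M$ as a generalized bundle gerbe $D$-brane, and their main theorem says that $\chi_{k,G}$ preserves fusion products. For ordinary Hamiltonian manifolds the corresponding statement has a transparent reason. The quantization is a character, its values are integrals over fixed point sets, and the fixed point set of a product is a product.

Our purpose is to turn this reason into a direct proof in the quasi-Hamiltonian case, where $M$ need not be symplectic or even $Spin^c$. As in the main theorem of \cite{CW}, the group $G$ is compact, connected, simple and simply connected, and $k$ is a positive integer.

\subsection{Some background on earlier proofs}

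We know of three routes to the theorem.

The proof in \cite{CW} combines two deep results. One is the factorization theorem of Meinrenken and Woodward \cite{MW}, which rests on symplectic cutting and on ``quantization commutes with reduction'' for singular quotients \cite{MS}. The other identifies the indices of the moduli spaces of the three-holed sphere with the fusion coefficients, through conformal blocks and the vanishing theorem of \cite{Tel2}.

Meinrenken \cite{Mei} quantizes $M$ by a push-forward in twisted $K$-homology. Multiplicativity then follows from the twisted $Spin^c$ structure of \cite{AM} and the Freed--Hopkins--Teleman theorem \cite{FHT}. To recover the indices of the reduced spaces he uses the fixed point formula of Alekseev, Meinrenken and Woodward \cite{AMW}, whose proof again needs cutting and \cite{MS}.

The route closest to ours is that of Loizides and Song \cite{LS1,LS2}. They study a Dirac operator on a finite-dimensional transversal, with a spinor module constructed in \cite{LMS} from infinite-dimensional Clifford modules. They localize its index using boundary value problems and transversally elliptic symbols. A Lie-theoretic inequality \cite{LM} removes the unwanted terms, and a comparison with twisted $K$-homology \cite{Loi1} supplies the ring structure. A fixed point formula for this index is derived in \cite{Loi3}.

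\subsection{Mathematical summary}

We prove the following.

\medskip
\noindent{\sl {\bf Main Theorem}: Let $M_1$ and $M_2$ be compact quasi-Hamiltonian $G$-manifolds pre-quantized at level $k$, and give $M_1\boxtimes M_2$ the induced pre-quantization. Then
\[
\chi_{k,G}(M_1\boxtimes M_2)=\chi_{k,G}(M_1)\ast\chi_{k,G}(M_2).
\]}

Section 2 fixes notation and states the results that we quote. In Section 3 we consider a point whose moment $g$ lies in the maximal torus, and fuse its tangent space with the tangent space of the conjugacy class at $g^{-1}$. The product has moment $e$, so it is symplectic and has a spinor module. These modules glue to a spinor bundle $S$. Associativity of fusion shows that $S$ is multiplicative.

In Section 4 we deduce that the fixed point integrals of $S$ are multiplicative, and a heat trace identifies them with an index. In Section 5 one integration by parts localizes that index to the reduced space.

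The argument uses no cutting, factorization theorem, twisted $K$-theory or algebraic geometry of moduli spaces. It does not assume any form of ``quantization commutes with reduction''. The loop group appears only in reading off the pre-quantization line bundle.

As far as we know, the construction of $S$, with its use in Proposition \ref{prop:fusion} and Lemma \ref{lem:positive}, is new. Much of the framework is borrowed. The transversal, the Bott twist and the bounded deformation come from \cite{LMS,LS1,LS2}. The localization method is that of Tian and Zhang \cite{TZ} and Paradan \cite{Par}, centred at a nearby generic value as in \cite{Loi2}. The trace is the one in Atiyah's $L^2$-index theorem \cite{Ati}, and the excision is a relative index argument (cf. \cite{GL}). Our gluing is akin to the unfolding in \cite{CGW}. Formula \eqref{eq:fixed} is in substance the formula of \cite{AMW}, where one also finds special cases of the two devices by which we discard the cross term of a fusion product.

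\section{Quasi-Hamiltonian $G$-spaces and their quantization}

Fix a maximal torus $T$ with Weyl group $W$, and identify $\g$ with $\g^*$ by the basic inner product. Let $\Lambda=\ker(\exp|_\ft)$, and let $\Lambda^*$ be the weight lattice. We write $(\exp X)^\nu=e^{2\pi i\ip{\nu}{X}}$, and $\CC_\nu$ for the corresponding representation. For a root $\alpha$, let $P_\alpha\subset\ft^\perp$ be the root plane with the complex structure of weight $\alpha$. Let $\rho$ be the half-sum of the positive roots and $h^\vee$ the dual Coxeter number, so that $\sum_{\alpha>0}\ip{\alpha}{\eta}\alpha=h^\vee\eta$. Put
\[
\fA=\{\xi\in\ft : 0\le\ip{\alpha}{\xi}\le1\text{ for all }\alpha>0\},\qquad
\Lambda_k^*=\Lambda^*\cap k\fA,
\]
\[
\ell=k+h^\vee,\qquad \Gamma=\ell^{-1}\Lambda^*/\Lambda\subset T .
\]
Tensor products of graded spaces are graded.

The Verlinde ring has a basis $\chi_{\lambda,k}$, $\lambda\in\Lambda_k^*$. We use its standard description (\cite{Bea,Tel1}), which is often taken as the definition.

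\smallskip
\noindent{\bf (A)} {\sl Sending $\chi_{\lambda,k}$ to the irreducible character $\chi_\lambda$ of $G$ defines an injective ring homomorphism from $R_k(LG)$ to the functions on the set $\Gamma^\reg$ of regular elements of $\Gamma$.}

\subsection{Reduced spaces}

Let $(M,\omega,\mu)$ be a compact quasi-Hamiltonian $G$-manifold. We divide the $2$-form of \cite{CW} by $k$. Both sides of the Main Theorem are additive over components, so we take $M$ connected. At $m\in M$ put $A=\Ad_{\mu(m)}$, let $a\eta=\frac{d}{ds}|_{0}\exp(s\eta)m$, and let $b=\mu^{-1}d\mu:T_mM\to\g$. The axioms give
\begin{equation}\label{eq:axioms}
ba=A^{-1}-1,\qquad \omega(a\eta,v)=\tfrac12\ip{(1+A)bv}{\eta},\qquad \ker\omega\cap\ker b=0 .
\end{equation}
It follows that $\ker a=(\im b)^\perp$. Indeed, membership of either side forces $A\eta=\eta$, and then $ba\eta=0$ and $\omega(a\eta,v)=\ip{bv}{\eta}$.

We need the cross-section and convexity theorems \cite[\S7]{AMM}.

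\smallskip
\noindent{\bf (B)} {\sl Let $g\in G$, and let $B_g$ be a small ball about $0$ in the Lie algebra $\g_g$ of its centralizer $G_g$. Then $\mu^{-1}(g\exp B_g)$ is a Hamiltonian $G_g$-manifold with moment map $\log(g^{-1}\mu)$, and its symplectic form agrees with $\omega$ along $\mu^{-1}(g)$. The fibres of $\mu$ are connected, and $\Delta=\{\xi\in\fA:\exp\xi\in\mu(M)\}$ is a convex polytope.}
\smallskip

Write $\ft=\fd\oplus\fh$, where $\fd$ is the direction of the affine span of $\Delta$ and $\fh\perp\fd$. Let $\Delta^\circ$ be the relative interior of $\Delta$. Call $\gamma\in\Delta^\circ$ {\bf generic} if $g=\exp\gamma$ is a regular value of $\mu$, regarded as a map from an open subset of $M$ to the manifold $\Ad_G\exp\Delta^\circ$. Generic points are dense in $\Delta$ by Sard's theorem.

For generic $\gamma$, the fibre $Z=\mu^{-1}(g)$ is a manifold, along which $\im b=\fd\oplus\g_g^\perp$ and $\ker a=\g_g\cap\fd^\perp$. Hence $\fh$ is the Lie algebra of every $T$-stabilizer on $Z$, and it contains the roots of $\g_g$. The reduced space $Z/G_g=Z/T$ is a symplectic orbifold.

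Now let $L$ be a level $k$ pre-quantization line bundle over the associated loop group space $\hat M=\{(m,\mathcal A):\mu(m)=\mathrm{Hol}(\mathcal A)\}$.

\begin{definition}[\cite{CW}]
The quantization of $M$ is
\[
\chi_{k,G}(M)=\sum_{\lambda\in\Lambda^*_k}\Index(M_\lambda)\,\chi_{\lambda,k},
\]
where $\Index(M_\lambda)$ is the $Spin^c$ index of the reduced space at $\exp(\lambda/k)$, with coefficients in the quotient of $L\otimes\CC_{-\lambda}$.
\end{definition}

This index is zero if $\lambda/k\notin\Delta$. It is an orbifold index at quasi-regular values, and at other values it is defined by desingularization, as in \cite{MW}. If a line bundle descends to a symplectic quotient, its index is unchanged on moving to nearby levels in the moment image \cite[Theorem 2.5]{MS}. In the cross-section this reads as follows.

\smallskip
\noindent{\bf (C)} {\sl If $\lambda/k\in\Delta$, and $\gamma\in\Delta$ is generic and close to $\lambda/k$, then $\Index(M_\lambda)$ is the index of the orbifold $Z/T$ with coefficients in $(L|_Z\otimes\CC_{-\lambda})/T$.}
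\smallskip

Statement (C) serves only to reconcile definitions. Apart from (A), (B) and (C), we use only textbook index theory, chiefly the local equivariant index theorem \cite[Chapter 6]{BGV}.

\subsection{A transversal}

For small $r>0$ put
\[
\cY=\{(m,\xi,\zeta)\in M\times\ft\times\ft^\perp:\ \mu(m)=\exp\zeta\exp\xi,\ |\zeta|<2r\},
\qquad \cX=\{\zeta=0\}.
\]
The lattice $\Lambda$ acts by translating $\xi$, and $\cY$ is a $\Lambda$-covering of an open neighbourhood of $\mu^{-1}(T)$. The normalizer $N_G(T)$ also acts.

\begin{definition}
A $T$-equivariant Hermitian bundle over $\cY$ has {\bf level $l$} if the elements $\eta\in\Lambda$ are given unitary lifts $\hat\eta$, multiplicative up to constant scalars, such that $t\hat\eta=t^{l\eta}\,\hat\eta t$ for $t\in T$.
\end{definition}

Map $\cY$ to $\hat M$ by $\mathcal A=h^{-1}dh$, where $h(s)=\exp(s\zeta)\exp(s\xi)$. This map is equivariant for $N_G(T)$ and for the loops $\exp(-s\eta)$. So $L$ pulls back to an $N_G(T)$-equivariant line bundle of level $k$, again denoted $L$. By Kostant's formula, the stabilizer algebra $\ft_x$ of a point $x\in\cX$ acts on $L_x$ with weight $k\xi(x)$.

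\section{Spinor bundles from group-valued moment maps}

\subsection{Linear fusion}

A {\bf datum} with moment $g\in T$ is a vector space $V$ with a $2$-form $\omega$ and maps $a:\g\to V$ and $b:V\to\g$, satisfying \eqref{eq:axioms} for $A=\Ad_g$. The fusion $V_1V_2$ of two data is $V_1\oplus V_2$, with moment $g_1g_2$, maps $a=(a_1,a_2)$ and $b=A_2^{-1}b_1+b_2$, and form
\[
\omega(v,v')=\omega_1(v_1,v_1')+\omega_2(v_2,v_2')
+\tfrac12\ip{b_1v_1}{A_2b_2v_2'}-\tfrac12\ip{b_1v_1'}{A_2b_2v_2}.
\]
This is the pointwise form of the fusion product $\boxtimes$ of \cite{AMM}.

\begin{lemma}\label{lem:linear}
Fusion is an associative operation on data. If $(V,\omega,a,b)$ has moment $e$, then $\omega$ is non-degenerate, and $(V,\omega,sa,sb)$ is a datum with moment $e$ for every real $s$.
\end{lemma}

\begin{proof}
Associativity and the first two identities in \eqref{eq:axioms} follow by substitution. Suppose $(v_1,v_2)\in\ker\omega\cap\ker b$, and put $u=b_1v_1=-A_2b_2v_2$. Pairing with $(a_1\eta,0)$ gives
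\[
0=\tfrac12\ip{(1+A_1)u}{\eta}-\tfrac12\ip{(A_1^{-1}-1)\eta}{u}=\ip{u}{\eta}.
\]
So $u=0$, and then $v_i\in\ker\omega_i\cap\ker b_i=0$. If $A=1$, the second identity gives $\ker\omega\subset\ker b$, so $\ker\omega=0$. The last assertion follows.
\end{proof}

For $\xi\in\ft$ we define a datum $U(\xi)$ on $\ft^\perp$, with moment $\exp\xi$ and $a(\ft)=0$. On a root plane $P=P_\alpha$, put $y_P=\ip{\alpha}{\xi}$ and $q=|2\sin\pi y_P|^{1/2}$. Choose an integer $n_P$ with $n_P\le y_P\le n_P+1$, and set
\begin{equation}\label{eq:U}
a=q,\qquad b=\frac{e^{-2\pi iy_P}-1}{q},\qquad \omega(v,v')=\cos\bigl(\pi(y_P-n_P)\bigr)\,\ip{iv}{v'} .
\end{equation}
The axioms follow from $\sin2\pi y_P=q^2\cos\pi(y_P-n_P)$. Replacing $\alpha$ by $-\alpha$ and $n_P$ by $-n_P-1$ changes nothing.

For regular $\exp\xi$, this is the tangent space of the conjugacy class, rescaled so as to have one-sided limits at the walls. Since $|b|=q$, both $a$ and $b$ extend by zero to $y_P\in\ZZ$. There the two choices $n_P=y_P$ and $n_P=y_P-1$ give the standard forms of $P$ and of its conjugate $\bar P$.

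\subsection{Gluing across the walls}\label{sec:gluing}

A {\bf word} is a fusion product, with total moment $e$, whose factors are of two kinds. They are tangent spaces $V_i=T_{m_i}M_i$ at points $(m_i,\xi_i)\in\cX_i$, and data $U(\xi')$ with $\xi'$ an integer combination of the $\xi_i$. As the points vary, a word is a $T$-equivariant bundle $V\oplus U$. Here $V$ is the sum of the tangent spaces, and $U$ is a sum of root planes $P$, each with its function $y_P$. By Lemma \ref{lem:linear} and \eqref{eq:U}:
\begin{itemize}
\item[$(*)$] For each choice of the $n_P$ the $2$-form is non-degenerate. If $y_P\in\ZZ$, then $P$ is an orthogonal summand, and the choice of $n_P$ affects only the sign of the form on $P$.
\end{itemize}

Give $V\oplus U$ the product of invariant metrics. The polar part of the $2$-form is a complex structure $J$, with spinor module $\wedge_J(V\oplus U)$. Let $P^n$ be the $n$-th tensor power of the complex line $P$, with parity $n$, and consider the spinor modules
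\[
\Sigma_{P,n}=P^n\oplus P^{n+1}=P^n\otimes\wedge P=P^{n+1}\otimes\wedge\bar P
\]
for $P$. The {\bf spinor bundle of the word} is the following graded spinor bundle for $V$:
\begin{equation}\label{eq:S}
\mathrm{Hom}_{Cl(U)}\Bigl(\bigotimes_P\Sigma_{P,n_P},\ \wedge_J(V\oplus U)\Bigr).
\end{equation}
To see that it is well defined, suppose $y_P=n\in\ZZ$. By $(*)$, the plane $P$ contributes one of the tensor factors
\[
\mathrm{Hom}_{Cl(P)}(P^n\otimes\wedge P,\wedge P),\qquad
\mathrm{Hom}_{Cl(P)}(P^n\otimes\wedge\bar P,\wedge\bar P),
\]
according as $n_P=n$ or $n_P=n-1$. Both equal $P^{-n}$. The identifications for different planes act on different factors, so they are compatible.

To make the bundle smooth, multiply the map $b$ of each plane by an even periodic cutoff function of $y_P$, which vanishes near $\ZZ$ and equals $1$ outside a small neighbourhood of $\ZZ$. The forms change by a uniformly small amount. By periodicity and compactness $(*)$ persists, and the gluing now takes place over open sets. As this change is a homotopy, we may ignore it when identifying the bundle.

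\begin{definition}
$S$ is the spinor bundle of the word $T_mM\cdot U(-\xi)$.
\end{definition}

Non-degeneracy is an open condition, so for small $r$ the same formulas define $S$ on all of $\cY$. Let $\Sigma=\CC_\rho\otimes\bigotimes_{\alpha>0}\wedge P_{-\alpha}$ be the spin module of $\ft^\perp$. Its supercharacter is the Weyl denominator $\delta(t)=\sum_w(-1)^wt^{w\rho}$.

\begin{proposition}\label{prop:S}
The graded bundle $S$ is $N_G(T)$-equivariant and has level $h^\vee$. Over the alcove $n_\alpha\le\ip{\alpha}{\xi}\le n_\alpha+1$ $(\alpha>0)$ we have
\begin{equation}\label{eq:local}
S\otimes\Sigma=\wedge_J(TM\oplus\ft^\perp)\otimes\CC_{\rho+\sum n_\alpha\alpha},
\end{equation}
where the last factor has parity $\sum n_\alpha$.
\end{proposition}

\begin{proof}
Use the planes $P=P_{-\alpha}$ with $\alpha>0$, for which $y_P=\ip{\alpha}{\xi}$. Then \eqref{eq:local} restates \eqref{eq:S}.

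Translation by $\eta\in\Lambda$ preserves $J$ and tensors \eqref{eq:S} with a fixed line. This line has weight $\sum\ip{\alpha}{\eta}\alpha=h^\vee\eta$ and even parity $2\ip{\rho}{\eta}$. A unit vector in it gives the lift $\hat\eta$.

The chains of modules $\Sigma_{P,n}$ and $\Sigma_{\bar P,-n-1}$, $n\in\ZZ$, are isomorphic. By Schur's lemma, exactly one isomorphism is the identity on $P^0$ and agrees on the lines shared by consecutive modules. So the construction does not depend on the orientations of the planes. Hence $N_G(T)$ acts on $S$, permuting the lifts $\hat\eta$ up to constants.
\end{proof}

Thus $S\otimes L$ has level $\ell$, and a central extension of $\Lambda\rtimes N_G(T)$ acts on it. The action is proper, so invariant Clifford connections exist.

\subsection{The multiplicative structure of $S\otimes L$}

Let $t\in\Gamma^\reg$. Its centralizer is $T$, so $\mu(M^t)\subset T$. Hence $\cY^t=\cX^t$, and this manifold is a $\Lambda$-covering of $M^t$. For $M=M_1\boxtimes M_2$, define $j:\cX_1^t\times\cX_2^t\to\cX^t$ by $\xi=\xi_1+\xi_2$.

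\begin{proposition}\label{prop:fusion}
There is an isomorphism of graded $T$-equivariant Clifford modules
\[
j^*(S\otimes L)\cong(S_1\otimes L_1)\otimes(S_2\otimes L_2)\otimes K,
\]
compatible with the lifts of $\Lambda^2$ up to constants. Here $K$ is the pull-back of an even line bundle over $\ft^2$, on which $T$ acts trivially and $\Lambda^2$ acts projectively.
\end{proposition}

\begin{proof}
Suppose that a block of consecutive factors in a word has moment $e$. Scale the maps $a,b$ of the block by $s\in[0,1]$. By Lemma \ref{lem:linear}, this preserves $(*)$, as well as periodicity and $T$-invariance. At $s=0$ the block is an orthogonal summand. Parallel transport in $s$ for an invariant connection therefore splits the spinor bundle of the word into that of the block and that of the remaining word.

Apply this to the word
\[
V_1\ V_2\ U(-\xi_1-\xi_2)\ U(\xi_1+\xi_2)\ U(-\xi_2)\ U(-\xi_1).
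\]
Splitting off the last three factors leaves the word which defines $j^*S$. Alternatively, split off the middle two factors, and then the block $V_2\,U(-\xi_2)$ which defines $S_2$. This leaves $V_1\,U(-\xi_1)$, which defines $S_1$.

The two discarded blocks have $V=0$, so their spinor bundles are graded line bundles over $\ft^2$. Their fibres at the origin are $\bigotimes P^0=\CC$. By continuity they are even, with trivial $T$-action, everywhere. This proves the assertion for $S$.

By definition, $L$ is the quotient of $L_1\otimes L_2\otimes L_{0,3}$ by $LG\times LG$, where $L_{0,3}$ is the line bundle over the moduli space of flat connections on the pair of pants. The holonomy manifold of this quotient is identified with $M_1\times M_2$ by parallel transport along two arcs joining the base points.

Choose maps $f_1,f_2$ from the pair of pants to $\RR/\ZZ$ as follows. The map $f_i$ equals the parameter on the $i$-th incoming circle and on the outgoing circle, it vanishes on the other incoming circle, and $df_i$ has integral zero along both arcs. The flat connection $\xi_1df_1+\xi_2df_2$ then has boundary values $\xi_1$, $\xi_2$ and $\xi_1+\xi_2$, and it realizes the map $j$. So $j^*L$ is $L_1\otimes L_2$ times the pull-back of $L_{0,3}$ to $\ft^2$.

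On this pull-back $\Lambda^2$ acts projectively, through the gauge transformations $\exp(-\eta_1f_1-\eta_2f_2)$. The action of $T$ on the fibre at the origin extends to $G$. It is therefore trivial there, and hence everywhere.
\end{proof}

\section{Fixed point integrals and the Dirac operator}

\subsection{Fixed point integrals}

For $t\in\Gamma^\reg$, let $\AS_t$ be the Atiyah--Segal--Singer integrand of $S\otimes L$ on $\cX^t$, formed with an invariant metric and connection. It is a closed form twisted by the orientation bundle. Since $t^{\ell\eta}=1$ for $\eta\in\Lambda$, it descends to $M^t$. Put
\[
Q_M(t)=\int_{M^t}\AS_t .
\]
Transgression forms also descend, so $Q_M(t)$ is independent of the metric and connection.

\begin{proposition}\label{prop:mult}
$Q_{M_1\boxtimes M_2}(t)=Q_{M_1}(t)\,Q_{M_2}(t)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:fusion}, we may take the integrand on $M_1^t\times M_2^t$ to be the product of the two integrands and $e^{c_1(K)}$. The last factor is pulled back from $T\times T$, where it is cohomologous to $1$ plus constant-coefficient forms of positive degree. It therefore suffices to show, for any $M$, any $X\in\ft$ and any constant-coefficient form $\varpi$ in $d\xi$, that
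\begin{equation}\label{eq:vanish}
\int_{M^t}\ip{d\xi}{X}\wedge\AS_t\wedge\,\varpi=0 .
\end{equation}

For small $X$, let $\AS_t(X)$ be the equivariantly closed extension of $\AS_t$, obtained by using equivariant curvatures \cite[Chapter 7]{BGV}. Translation by $\eta$ multiplies it by $(t\exp X)^{\ell\eta}=e^{2\pi i\ell\ip{\eta}{X}}$. Hence $\Omega(X)=e^{-2\pi i\ell\ip{\xi}{X}}\AS_t(X)\wedge\varpi$ descends to $M^t$. As $\xi$ is $T$-invariant, the equivariant differential of $\Omega(X)$ is $-2\pi i\ell\ip{d\xi}{X}\wedge\Omega(X)$. This has integral zero by Stokes' theorem. Replace $X$ by $sX$, divide by $s$ and let $s\to0$ to obtain \eqref{eq:vanish}.
\end{proof}

\subsection{The index}

Choose $r$ so that $r^2$ is a regular value of $|\zeta|^2$, and form the double
\[
\cN=\{(x,z)\in\cY\times\RR:\ |\zeta(x)|^2+z^2=r^2\}.
\]
Then $\cN/\Lambda$ is a closed manifold. We identify the upper half $z>0$ with $\{|\zeta|<r\}\subset\cY$, so that $\cX\subset\cN$. As a boundary in $\cY\times\RR$, the manifold $\cN$ inherits a spinor bundle, which is $S$ on the upper half.

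On the sphere $|\zeta|^2+z^2=r^2$ in $\ft^\perp\oplus\RR$, clutching gives the Bott bundle $B$. It is a graded $T$-bundle with an odd self-adjoint endomorphism $\sigma$, invertible away from the north pole. On the upper hemisphere $(B,\sigma)=(\Sigma,ic(\zeta))$, where Clifford multiplication satisfies $c(v)^2=-|v|^2$. The class of $B$ in $K_T$ is determined by its restrictions $\delta$ and $0$ to the two poles. So $w^*[B]=(-1)^w[B]$ for $w\in W$.

Let $D$ be the Dirac operator of $S\otimes L\otimes B$ on the complete manifold $\cN$. Let $\Pi_\nu$ be the projection onto the $L^2$-sections of weight $\nu\in\Lambda^*$.

\begin{proposition}\label{prop:trace}
On the range of $\Pi_\nu$, the operator $D$ has compact resolvent. Its index $I(\nu)$ there satisfies
\[
Q_M(t)=\sum_{\lambda\in\Lambda_k^*}I(\lambda+\rho)\,\chi_\lambda(t),\qquad t\in\Gamma^\reg .
\]
\end{proposition}

\begin{proof}
Choose a real $T$-invariant function $\psi\in C_c^\infty(\cN)$ such that the $\Lambda$-translates of $\psi^2$ sum to $1$. The lift $\hat\eta$ commutes with $D$ and shifts weights by $\ell\eta$. Hence, for $\tau>0$,
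\[
\Tr(\Pi_\nu e^{-\tau D^2})=\sum_{\eta\in\Lambda}\Tr(\psi\,\Pi_{\nu+\ell\eta}\,e^{-\tau D^2}\psi)
\le\Tr(\psi e^{-\tau D^2}\psi)<\infty .
\]
This proves the first assertion. The same identity for supertraces, with the McKean--Singer formula, gives
\[
\sum_{\nu\in\Lambda^*/\ell\Lambda}I(\nu)\,t^\nu=\Str(\psi\,t\,e^{-\tau D^2}\psi).
\]
Let $\tau\to0$. By the local equivariant index theorem, the right side tends to the fixed point integral over $\cN^t$, weighted by $\psi^2$. Now $\cN^t$ consists of two copies of $\cX^t$, one over each pole. On them $B$ is constant, with supercharacters $\delta$ and $0$. So the limit is $\delta(t)Q_M(t)$.

The function $I$ is $\ell\Lambda$-periodic. It depends on $B$ only through its class, since a change of connection on $B$ is a bounded perturbation of $D$. Thus $I(w\nu)=(-1)^wI(\nu)$, and $I$ vanishes on the walls of $\ell\fA$. The weights in the interior of $\ell\fA$ are the $\lambda+\rho$ with $\lambda\in\Lambda_k^*$. The left side is therefore $\sum_\lambda I(\lambda+\rho)\sum_w(-1)^wt^{w(\lambda+\rho)}$. Divide by $\delta(t)\neq0$ and apply the Weyl character formula.
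\end{proof}

\section{$Spin^c$ quantization and fusion}

Fix $\lambda\in\Lambda_k^*$. It remains to prove that $I(\lambda+\rho)=\Index(M_\lambda)$. Put
\[
E=S\otimes L\otimes B\otimes\CC_{-\lambda-\rho},
\]
so that $I(\lambda+\rho)$ is the index of $D$ on the $T$-invariant sections of $E$. All sections below are $T$-invariant.

\subsection{Weights at the critical points}

The affine subspaces $\xi(x)+\ft_x^\perp$ of $\ft$, for $x\in\cX$, form a locally finite family. This is because finitely many $\ft_x$ occur, and $k\xi(x)$ restricts to an integral weight of $\ft_x$.

If $\lambda/k\notin\Delta$, put $\gamma=\lambda/k$. Otherwise choose $\gamma$ as in (C), and closer to $\lambda/k$ than is any of these subspaces that misses $\lambda/k$. Identify $Z=\mu^{-1}(\exp\gamma)$ with $\{x\in\cX:\xi(x)=\gamma\}$. It is empty in the first case.

Call $x\in\cX$ {\bf critical} if $\beta=\xi(x)-\gamma$ lies in $\ft_x$. Then $\xi(x)$ is the orthogonal projection of $\gamma$ onto $\xi(x)+\ft_x^\perp$. So the values of $\beta$ form a discrete set, and $Z$ is open and closed in the critical set.

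Let $x\in\cX$, and choose an alcove $C$ containing $\xi=\xi(x)$. Put $g=\exp\xi$, $\fm=\g_g^\perp$, $V_0=b^{-1}(\g_g)$ and $U_0=\g_g\cap\ft^\perp$. Thus $V_0$ is the tangent space of the cross-section. Since $ba$ is invertible on $\fm$, the word $T_xM\cdot U(-\xi)$ splits as
\begin{equation}\label{eq:split}
T_xM\oplus\ft^\perp=V_0\oplus U_0\oplus(a\fm\oplus\fm).
\end{equation}
The three summands are symplectically orthogonal, by \eqref{eq:axioms} and \eqref{eq:U}. The complex weights of $U_0$ are the roots $\alpha$ of $\g_g$ with $\ip{\alpha}{C-\xi}\le0$. The action map of the word embeds $\fm$ as a Lagrangian subspace of the last summand, which is therefore $\fm\otimes\CC$ as a complex representation.

\begin{lemma}\label{lem:positive}
Let $x\notin Z$ be critical. Let $w_{\min}$ be the least weight of $\beta$ on $E_x$, and let $\pm w_j$ be its weights on $T_xM\otimes\CC$. Then $w_{\min}+\sum_j|w_j|>0$.
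\end{lemma}

\begin{proof}
Choose $C$ to contain $\xi-s\beta$ for small $s>0$. Then $\beta$ has non-negative weights on $U_0$, so its least weight on $\wedge U_0$ is $0$. The least weight on $\wedge(\fm\otimes\CC)$ cancels the part of $\sum|w_j|$ which comes from $a\fm$. By \eqref{eq:local} and \eqref{eq:split},
\begin{equation}\label{eq:three}
w_{\min}+\sum_j|w_j|=\ip{k\xi-\lambda}{\beta}+\sum_{\alpha>0}n_\alpha\ip{\alpha}{\beta}+w_+ ,
\end{equation}
where $w_+\ge0$ is the sum of the positive weights of $\beta$ on the complex space $V_0$.

The first term is zero if $\lambda/k\in\xi+\ft_x^\perp$. Otherwise $|\gamma-\lambda/k|<|\xi-\lambda/k|$, and it is positive.

If $n_\alpha>0$ then $\ip{\alpha}{\xi}\ge1\ge\ip{\alpha}{\gamma}$. If $n_\alpha<0$ then $\ip{\alpha}{\xi}\le0\le\ip{\alpha}{\gamma}$. So each $n_\alpha\ip{\alpha}{\beta}$ is non-negative, and one of them is positive unless $\xi\in\fA$.

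Suppose that \eqref{eq:three} vanishes. Then $\xi\in\Delta$ and $w_+=0$. Also $\gamma\in\Delta$, since otherwise the first term is $k|\beta|^2$. On the cross-section at $g$, consider the Morse--Bott function $f=\ip{\log(g^{-1}\mu)}{\beta}$. In equivariant Darboux coordinates at $x$ it is $-\pi\sum w|z_w|^2$, summed over the weights $w$ of $V_0$. So $x$ is a local minimum.

The local minima form an open and closed subset of $f^{-1}(0)$, and $\mu^{-1}(g)\subset f^{-1}(0)$ is connected. Hence $f\ge0$ near $\mu^{-1}(g)$. But $\xi-s\beta\in\Delta$ for $0\le s\le1$, by convexity. As $M$ is compact, $f$ takes the negative values $-s|\beta|^2$ arbitrarily near $\mu^{-1}(g)$. This is a contradiction.
\end{proof}

\subsection{The deformation and its model near $Z$}\label{sec:model}

Write $X_\cN$ for the vector field generated by $X\in\ft$. Put
\[
\mathsf v=\frac{\xi-\gamma}{\sqrt{1+|\xi-\gamma|^2}},\qquad \kappa(x)=\mathsf v(x)_\cN(x),
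\]
\[
\Theta=ic(\kappa)+\varepsilon\sigma,\qquad D_s=D+s\Theta .
\]
The small constant $\varepsilon>0$ will be fixed by a condition at the critical points outside $Z$. Since $\Theta$ is bounded, $D_s$ has index $I(\lambda+\rho)$. Since $\Theta^2=|\kappa|^2+\varepsilon^2\sigma^2$, the endomorphism $\Theta$ is invertible except at the critical points.

Suppose $Z\ne\emptyset$, and take $C=\fA$. The map $b$ trivializes the normal bundle of $Z$, with fibre $F=\fd\oplus\fm$. So near $Z$ we may identify $\cN$ equivariantly with $\cN'=Z\times F$. Along $Z$ there is an invariant symplectic splitting $V_0=H\oplus(a\fd\oplus\fd)$. Here $H\subset TZ$ is the pull-back of the tangent bundle of $Z/T$, and $\omega(a\eta,\eta')=\ip{\eta}{\eta'}$ for $\eta,\eta'\in\fd$.

Identify $F$ with $\fd\oplus a\fm$ by $b$, and put $F'=a\fd\oplus\fm$. By \eqref{eq:local} and \eqref{eq:split},
\[
E|_Z=(\wedge H\otimes L\otimes\CC_{-\lambda})\otimes\wedge U_0\otimes\wedge_J(F\oplus F'),
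\]
and the last factor is constant along $Z$. At $f=(f_1,f_2)\in F$, the linear parts of $\mathsf v$ and $\zeta$ are $f_1$ and $\Ad_gf_2$. So the linear part of $\Theta$ is $ic(\iota f)$, where $\iota f=(af_1,\varepsilon\Ad_gf_2)$ is an isomorphism $F\to F'$. We take the metric on $F$ for which $\iota$ is an isometry.

Pull $E|_Z$ back to $\cN'$. The subspace $\fd=\fh^\perp$ is rational, and the torus $\exp\fd$ acts locally freely on $\cN'$. Choose the metric in which its orbits, $H$ and $F$ are orthogonal, with the given metric on each. On invariant sections the Dirac operator is then $D_H+D_F$, up to a term of order zero. Here $D_H$ and $D_F$ are the Dirac operators along $H$ and $F$. Our model is
\[
D_s'=D_H+\bigl(D_F+is\,c(\iota f)\bigr).
\]

\begin{lemma}\label{lem:model}
For $s>0$, the index of $D'_s$ is $\Index(M_\lambda)$.
\end{lemma}

\begin{proof}
The two summands anticommute, and the square of the second is a harmonic oscillator. In particular
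\begin{equation}\label{eq:osc}
\|D'_su\|^2\ge\int(s^2|f|^2-s\dim F)\,|u|^2 ,
\end{equation}
and $D'_s$ is Fredholm. The kernel of the oscillator is spanned by a Gaussian times the vacuum vector of the complex structure $J'$ defined by $J'\iota f=f$.

On $a\fd\oplus\fd$ we have $J'=J$. On $a\fm\oplus\fm$, both $J$ and $J'$ give the representation $\fm\otimes\CC$. The two spinor modules of this summand thus have the same non-zero supercharacter, so they are isomorphic as graded $T$-equivariant modules. Hence the kernel of the oscillator is even and $T$-invariant.

The index is therefore that of $D_H$ on invariant sections of $\wedge H\otimes L\otimes\CC_{-\lambda}\otimes\wedge U_0$ over $Z$. The algebra $\fh$ acts trivially on $Z$, on $H$ and on $L\otimes\CC_{-\lambda}$, the last because $k\gamma-\lambda\in\fd$. The weights of $U_0$ form a positive system of roots for $\g_g$, and they lie in $\fh$. So only $\wedge^0U_0$ contributes, and (C) applies.
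\end{proof}

We now deform the metric and the operator $D$ in a small neighbourhood of $Z$, and interpolate there between $(\mathsf v,\zeta)$ and its linear part, so that $D_s=D'_s$ near $Z$. This is an elliptic homotopy on a compact set, so it preserves the index. It creates no new zeros of $\Theta$, because $\iota$ is injective.

\subsection{Localization}

\begin{lemma}\label{lem:estimate}
Let $\varepsilon$ be small. For each invariant neighbourhood $O$ of $Z$ there is $c_0>0$ such that $\|D_su\|^2\ge c_0s\|u\|^2$ for all large $s$ and all $u$ vanishing on $O$.
\end{lemma}

\begin{proof}
We may take $u$ smooth with compact support. On invariant sections $\nabla_{X_\cN}=2\pi i\,\phi(X)$, where $\phi(X)$ is a Hermitian bundle map, linear in $X\in\ft$. At a zero of $X_\cN$, its eigenvalues are the weights of $X$ on the fibre. Hence $R=D\Theta+\Theta D$ is a bundle map, and outside the region just modified
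\[
R=4\pi\phi(\mathsf v)+i\sum_jc(e_j)c(\nabla_{e_j}\kappa)+O(\varepsilon),
\]
with $e_j$ an orthonormal frame. As $E$ has level $\ell$, the difference $\phi(X)-\ell\ip{\xi}{X}$ is periodic there, and so bounded. Also $\nabla\kappa$ is bounded. Thus $R\to+\infty$ as $|\xi|\to\infty$.

We claim that
\begin{equation}\label{eq:claim}
R+\tr|\nabla\kappa|>0\quad\text{at each critical point }x\notin Z .
\end{equation}
Put $X=\mathsf v(x)$, a positive multiple of $\beta$, and let $\pm w_j$ now denote the tangent weights of $X$. At $x$ we have $\nabla\kappa=\nabla X_\cN+\kappa'$, where $\kappa'=a\circ d\mathsf v$. The first summand acts on the normal space of the zero set of $X_\cN$. The second acts on its tangent space, since $\mathsf v$ is invariant and $T$ is abelian. So
\[
\tr|\nabla\kappa|=4\pi\sum|w_j|+\tr|\kappa'| .
\]
By the singular value decomposition, $\sum c(e_j)c(\kappa'e_j)$ has norm at most $\tr|\kappa'|$.

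Let $\phi_0$ be the weight operator of $X$ in the spin representation of $T_xM$. On a plane where $\nabla_{e_1}X_\cN=2\pi we_2$, it is $-\frac i2w\,c(e_1)c(e_2)$. Therefore $i\sum c(e_j)c(\nabla_{e_j}X_\cN)=-8\pi\phi_0$, and
\[
R+\tr|\nabla\kappa|\ \ge\ 4\pi\Bigl(\phi(X)-2\phi_0+\sum|w_j|\Bigr)+O(\varepsilon).
\]
Write $E_x$ as the spin representation tensored with a multiplicity space. Then $\phi_0$ acts on the first factor, with spectrum symmetric about $0$, and $\phi(X)-\phi_0$ acts on the second. So $\phi(X)-2\phi_0$ has the same spectrum as $\phi(X)$. Lemma \ref{lem:positive} now gives \eqref{eq:claim} for small $\varepsilon$. One value of $\varepsilon$ serves for all $x$, since $R>0$ outside a compact set which is independent of $\varepsilon\le1$.

Near such a point $x$, choose an orthogonal bundle map $\mathsf o$ with $\mathsf o\nabla\kappa=|\nabla\kappa|$ at $x$. For $q<1$ close to $1$, the vector field $Y=q\,\mathsf o\kappa$ satisfies $R+\dv Y>0$ near $x$. Outside a compact set, $Y=0$ does the same. Patch finitely many such fields with a partition of unity. Its derivatives do not contribute to the divergence where $\kappa=0$. We obtain a compactly supported field $Y$, with $|Y|\le q|\kappa|$ for some $q<1$, such that $R+\dv Y>0$ at all critical points outside $Z$.

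Expanding $\|\nabla u+sY^\flat\otimes u\|^2\ge0$ and integrating by parts gives
\[
\|\nabla u\|^2+s^2\int|Y|^2|u|^2\ \ge\ s\int(\dv Y)\,|u|^2 .
\]
The Lichnerowicz formula gives $\|Du\|^2\ge\|\nabla u\|^2-c_1\|u\|^2$, up to a change of order zero in $D$ near $Z$. That change costs only an arbitrarily small multiple of $\|\nabla u\|^2$, which we absorb by enlarging $q$ and $c_1$. Hence
\[
\|D_su\|^2\ge\int\Bigl\langle\bigl(s(R+\dv Y)+s^2(1-q^2)\Theta^2-c_1\bigr)u,\,u\Bigr\rangle .
\]
Outside $O$, the endomorphism $R+\dv Y$ is positive wherever $\Theta$ is not invertible, and it tends to $+\infty$ at infinity. By compactness, the operator in the integrand is at least $c_0s$ there for large $s$.
\end{proof}

\begin{proposition}\label{prop:local}
$I(\lambda+\rho)=\Index(M_\lambda)$.
\end{proposition}

\begin{proof}
If $Z=\emptyset$, then $D_s$ is invertible for large $s$ by Lemma \ref{lem:estimate}, and both sides vanish.

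Otherwise consider $\mathsf D=D_s\oplus(-D'_s)$ on $\cN\sqcup\cN'$, with the grading reversed over $\cN'$. By Lemma \ref{lem:model}, its index is $I(\lambda+\rho)-\Index(M_\lambda)$. Where the two operators agree, the exchange $\mathsf e$ of the two copies is an odd involution which anticommutes with $\mathsf D$. Let $\psi$ be an invariant cutoff function supported in that region, equal to $1$ on a neighbourhood $O$ of the two copies of $Z$. Adding $\psi\mathsf e$ to $\mathsf D$ preserves the index.

The anticommutator of $\mathsf D$ and $\psi\mathsf e$ is bounded, is independent of $s$, and vanishes on $O$. So
\[
\|(\mathsf D+\psi\mathsf e)u\|^2\ge\|\mathsf Du\|^2+\|u\|^2-c_2\int_{O^c}|u|^2 .
\]
Multiply $u$ by a cutoff function which vanishes near $Z$ and equals $1$ outside $O$, and apply Lemma \ref{lem:estimate} and \eqref{eq:osc}. This bounds the last integral by $c_3s^{-1}(\|\mathsf Du\|^2+\|u\|^2)$. Thus the self-adjoint operator $\mathsf D+\psi\mathsf e$ has no kernel for large $s$, and the index is zero.
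\end{proof}

We can now prove the Main Theorem.

\begin{theorem}
For every compact quasi-Hamiltonian $G$-manifold $M$ pre-quantized at level $k$,
\begin{equation}\label{eq:fixed}
\sum_{\lambda\in\Lambda^*_k}\Index(M_\lambda)\,\chi_\lambda(t)=Q_M(t),\qquad t\in\Gamma^\reg .
\end{equation}
Consequently $\chi_{k,G}(M_1\boxtimes M_2)=\chi_{k,G}(M_1)\ast\chi_{k,G}(M_2)$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:trace} and \ref{prop:local} give \eqref{eq:fixed}. So the injective ring homomorphism of (A) sends $\chi_{k,G}(M)$ to $Q_M$, which is multiplicative by Proposition \ref{prop:mult}.
\end{proof}

\begin{remark}
Applied to two conjugacy classes, the theorem says that the indices of the moduli spaces of the three-holed sphere are the fusion coefficients. This fact is an input in \cite{CW} and a consequence here.
\end{remark}

\subsection{An example for $G=SU(2)$}

We finish with a check of the signs. Let $M$ be the conjugacy class of $\exp(\lambda/k)$, with $\lambda/k$ in the interior of $\fA$. Its two fixed points lift to $\xi=\pm\lambda/k$, where $n_\alpha=0$ and $n_\alpha=-1$ respectively. At both points $V_0=U_0=0$, so $\wedge_J(TM\oplus\ft^\perp)$ has supercharacter $(1-t^\alpha)(1-t^{-\alpha})$. By \eqref{eq:local}, the two fibres of $S$ have supercharacters $1-t^{\alpha}$ and $-t^{-\alpha}(1-t^\alpha)=1-t^{-\alpha}$. Hence
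\[
Q_M(t)=\frac{t^{\lambda}}{1-t^{-\alpha}}+\frac{t^{-\lambda}}{1-t^{\alpha}}=\chi_\lambda(t),
\]
in agreement with \eqref{eq:fixed}.

\end{document}
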